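# Almost everywhere boundary decay for stable-like operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal L$ be the generator of a symmetric jump process on $\mathbb R^d$ with jump kernel $a(x,y)|x-y|^{-d-\alpha}$, where $a$ is measurable and bounded between positive constants. We determine the decay of nonnegative $\mathcal L$-harmonic functions at typical boundary points of a Lipschitz open set $D$. (i) At almost every point where a square function of the oscillation of $a$ is finite, we give an exact asymptotic formula. Up to a bounded factor, the rate is $\mathrm{dist}(x,D^c)^{\alpha/2}$ times the exponential of an explicit integral of the transversal derivative of $a$. A Carleson condition makes this quantitative, which gives a nonlocal counterpart of the Kenig–Pipher theorem. (ii) In particular, the standard rate $\mathrm{dist}(x,D^c)^{\alpha/2}$ holds almost everywhere for all stable operators in this class and for all Dini continuous $a$. The two-sided bounds extend to almost every two-sided cone point of an arbitrary open set. (iii) The exponential factor cannot be omitted, and the square condition is optimal. Unlike in the second order case, the standard rate can fail almost everywhere for kernels that do not depend on the transversal variable.

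## 1. Introduction and Main Results

### 1.1. Motivation

Fix $d\ge2$ and $\alpha\in(0,2)$, and write $n=d-1$ and $s=\alpha/2$. We study the operators
$$\mathcal Lu(x)=p.v.\int_{\mathbb R^d}(u(y)-u(x))J(x,y)\,dy,\qquad J(x,y)=\frac{a(x,y)}{|x-y|^{d+\alpha}},$$
where $a$ is a symmetric Borel function with values in $[A_0^{-1},A_0]$. The operator is understood through the Dirichlet form
$$\mathcal E(u,v)=\frac12\iint\Delta u\,\Delta v\,J\,dx\,dy,\qquad\Delta u:=u(x)-u(y).$$
It generates a Feller process $X$, called a stable-like process [4]. We write $\tau_D$ for its exit time from an open set $D$. Its harmonic functions are the weak solutions of $\mathcal Lh=0$; see [3].

Let $\mathfrak N$ be the set of even Borel functions $\nu:\mathbb R^d\setminus\{0\}\to[A_0^{-1},A_0]$ that are homogeneous of degree $0$. When $a(x,y)=\nu(x-y)$ with $\nu\in\mathfrak N$, we call $\mathcal L$ a *stable operator*.

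**Definition 1.1.** Let $D$ be open, $Q\in\partial D$ and $\delta_D(x)=\mathrm{dist}(x,D^c)$. We write $h\in\mathcal H_D^+(Q)$ if $h\ge0$ on $\mathbb R^d$ and, for some ball $B$ centered at $Q$, the function $h$ is positive and harmonic in $D\cap B$ and vanishes continuously on $B\setminus D$. The *standard decay holds at $Q$* if every such $h$ satisfies $h\asymp\delta_D^{\,s}$ along nontangential approach to $Q$.

For the fractional Laplacian in $C^{1,1}$ sets, the standard decay follows from the Green function estimates of Chen and Song [5] and Kulczycki [24]. Kim and Weidner [22] treated Hölder continuous kernels in $C^{1,\varepsilon}$ sets. Translation invariant operators in $C^{1,\rm Dini}$-type sets were treated by Grube [17] and by Grube and Ros-Oton [18]. For measurable kernels one has Hölder continuity up to the boundary; see [21].

Cho and Song [7] proved that, for stable operators, $C^{1,\rm Dini}$ is the exact threshold for the standard decay to hold at *every* boundary point. This leaves open what happens at a *typical* point below the threshold. Recently, Colombo, Fernández-Real and Ros-Oton [8] proved a Dahlberg theorem for stable operators in Lipschitz domains. They bound the quadratic mean of $h/\delta_D^s$ over the level sets of $\delta_D$ from both sides. Such bounds do not by themselves exclude that $h/\delta_D^s\to0$ almost everywhere, and their proof uses translation invariance.

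For $\mathrm{div}(A\nabla)$ in a Lipschitz domain, the question has classical answers. Positive solutions decay linearly at almost every boundary point if $A$ is constant (Dahlberg [9]), if $A$ is symmetric and independent of the transversal variable (Jerison and Kenig [19]), or if the square of the oscillation of $A$ satisfies a Carleson condition (Kenig and Pipher [20]). The square is optimal by [14].

Our aim is to develop this theory for stable-like operators. The pointwise form of Dahlberg's theorem remains true. The direct analogues of the other two theorems are false, and we find the formula that replaces them.

### 1.2. Main Results

Let $\Gamma:\mathbb R^n\to\mathbb R$ be $\Lambda$-Lipschitz, and put $D_\Gamma=\{(\tilde x,x_d):x_d>\Gamma(\tilde x)\}$ and $Q_\xi=(\xi,\Gamma(\xi))$. Since Definition 1.1 is local, results for $D_\Gamma$ apply to all Lipschitz open sets. For $x,y\in\mathbb R^d$ we always write
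$$t=x_d-\Gamma(\tilde x),\qquad t'=y_d-\Gamma(\tilde y),\qquad\varrho=|t|+|t'|+|\tilde x-\tilde y|.$$
The role of a Whitney box is played by
$$W(\xi,r)=\{(x,y):|\tilde x-\xi|<4\sqrt d\,r,\ \ r/16<\varrho<16r\}.$$
Define
$$\omega(\xi,r)=\inf_{\nu\in\mathfrak N}\ \operatorname*{ess\,sup}_{W(\xi,r)}|a(x,y)-\nu(x-y)|,\qquad\mathcal G=\Big\{\xi:\int_0^1\omega(\xi,r)^2\frac{dr}r<\infty\Big\}.$$
For a stable operator, $\omega=0$. If $a$ has modulus of continuity $\ell$, then $\omega(\xi,r)\le\ell(Cr)$.

Fix an even probability density $\chi\in C_c^\infty(B(0,1))$ on $\mathbb R^n$, and put $\chi_{\xi,r}(\tilde x)=r^{-n}\chi((\tilde x-\xi)/r)$. Fix also a smooth even function $\vartheta$ on $\mathbb R$ that is nonincreasing on $[0,\infty)$, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Let
$$Z_r(t,t')=\big(t_+^s-(t')_+^s\big)^2\;r\partial_r\big[\vartheta(t/r)\vartheta(t'/r)\big]\ge0,\qquad\partial=\partial_t+\partial_{t'},$$
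$$m_\alpha=\iint_{\mathbb R^2}\frac{Z_1(t,t')}{|t-t'|^{1+\alpha}}\,dt\,dt',\qquad c_\alpha=s\int_0^1\frac{\sigma^{s-1}\log(1/\sigma)}{(1-\sigma)^\alpha}\,d\sigma .$$
We define
$$\kappa(\xi,r)=\frac1{m_\alpha r}\iint\chi_{\xi,r}(\tilde x)\,Z_r\,J\,dx\,dy,\qquad b(\xi,r)=\frac{-1}{4c_\alpha\kappa(\xi,r)}\iint\chi_{\xi,r}(\tilde x)\,(\partial Z_r)\,J\,dx\,dy.\tag{1.1}$$
Both integrals converge absolutely, and $\kappa\asymp1$. Thus $\kappa$ is a weighted average of $a$. After an integration by parts, $\kappa b$ is a positively weighted average of $r(\partial_{x_d}+\partial_{y_d})a$. The decay rate will be
$$\Psi(\xi,r)=\frac{r^{\alpha/2}}{\sqrt{\kappa(\xi,r)}}\exp\Big(\int_r^1b(\xi,\tau)\frac{d\tau}\tau\Big).$$

**Theorem 1.2.** *Let $D=D_\Gamma$.*

*(i) For a.e. $\xi\in\mathcal G$ and every $h\in\mathcal H_D^+(Q_\xi)$, the quotient $h(x)/\Psi(\xi,\delta_D(x))$ has a limit in $(0,\infty)$ as $x\to Q_\xi$ nontangentially.*

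*(ii) Suppose that*
$$\int_{B(\xi_0,R)}\int_0^R\omega(\xi,r)^2\frac{dr}r\,d\xi\le MR^n\qquad\text{for all }\xi_0\in\mathbb R^n,\ R\le1.$$
*Then there are $p,C>0$, depending only on $d,\alpha,A_0,\Lambda,M,\chi,\vartheta$, with the following property. Let $R\le1$, and let $h\in\mathcal H_D^+(Q_{\xi_0})$ with a ball $B$ of radius $4(2+\Lambda)R$. Then $q(\xi,r)=h(Q_\xi+re_d)/\Psi(\xi,r)$ satisfies*
$$\int_{B(\xi_0,R)}\ \sup_{0<r<R}\Big(\frac{q(\xi,r)}{q(\xi,R)}\Big)^{\pm p}d\xi\le CR^n .$$

Part (i) assumes nothing about $a$ beyond measurability, symmetry and ellipticity. It gives a necessary and sufficient condition for the standard decay.

**Corollary 1.3.** *Let $D=D_\Gamma$. For a.e. $\xi\in\mathcal G$, the standard decay holds at $Q_\xi$ if and only if $\int_r^1b(\xi,\tau)\,d\tau/\tau$ stays bounded as $r\to0$. Moreover, $h/\delta_D^{\alpha/2}$ has a positive and finite nontangential limit at $Q_\xi$ for all $h\in\mathcal H_D^+(Q_\xi)$ in the following cases:*

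*(a) for a.e. $\xi$ such that $\int_0^1\omega(\xi,r)\,dr/r<\infty$, and in particular for a.e. $\xi$ if $\mathcal L$ is stable or $a$ is Dini continuous;*

*(b) for a.e. $\xi\in\mathcal G$, provided that*
$$a(x+\tau e_d,y+\tau e_d)=a(x,y)\qquad\text{for all }\tau\in\mathbb R.\tag{1.2}$$

The two-sided bounds need no global regularity of $D$.

**Theorem 1.4.** *Let $D$ be any open set and $\Gamma$ any Lipschitz function. Let $E$ be the set of $\xi$ such that, for some $M,\rho_0>0$, the two cones*
$$\{Q_\xi+w:\ |w|<\rho_0,\ \pm w_d>M|\tilde w|\}$$
*lie in $D$ and in $D^c$, respectively. Then for a.e. $\xi\in E\cap\mathcal G$ and every $h\in\mathcal H_D^+(Q_\xi)$,*
$$h(Q_\xi+re_d)\asymp\Psi(\xi,r)\qquad\text{as }r\to0.$$

The two-sided cone points of an open set lie on countably many rotated Lipschitz graphs, so Theorem 1.4 applies to all of them up to a null set. For example, when $a$ is square Dini continuous, it gives the rate at almost every boundary point of a chord-arc domain.

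Our last result shows that the conditions in (a) and (b) are optimal.

**Theorem 1.5.** *Let $D=\mathbb R^d_+$, and let $\ell$ be a bounded concave modulus of continuity.*

*(i) Suppose that $\int_0^1\ell^2\,dr/r<\infty=\int_0^1\ell\,dr/r$. Then there are coefficients $a_+$ and $a_-$ with modulus of continuity $\ell$ such that, for a.e. $\xi$ and all $h\in\mathcal H_D^+(Q_\xi)$, the quotient $h(\xi,r)/r^{\alpha/2}$ tends to $\infty$ and to $0$, respectively.*

*(ii) Suppose that $\int_0^1\ell^2\,dr/r=\infty$. Then there is a coefficient $a$ with modulus of continuity $\ell$ that satisfies (1.2), so that $b\equiv0$, and for which the standard decay fails at almost every boundary point.*

**Remark 1.6.** The Green function $G_D(\cdot,y)$ of $D=D_\Gamma$ belongs to $\mathcal H_D^+(Q_\xi)$. By the factorization in [6, Theorem 4.5(i) and Corollary 4.3(i)], the Dirichlet heat kernel, at a fixed time and pole, is comparable near $Q_\xi$ to a member of this class. So it also decays at the rate $\Psi$. In contrast to [7, 8], we do not claim that our constants stay bounded as $\alpha\to2$.

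We now describe the proof. Barriers lose a term linear in the oscillation at each scale, so they cannot reach beyond Dini conditions. We use an approximate conservation law instead. Let $u$ be a positive harmonic function in $D_\Gamma$, and let $f=\log(u/t^s)$. We first bound the oscillation of $f$ at each scale by the oscillations of $a$ and $\Gamma$. We then test the equation against $t^{s-1}$ and cancel the geometric terms by a Rellich-type identity. This shows that the change of $f$ from one scale to the next equals the change of $\log(\Psi/r^s)$, plus a horizontal divergence, a telescoping term and a *quadratic* error. The divergences sum like a martingale.

Several ideas come from earlier work. The iteration in Section 3 adapts the Carleson estimates for Green functions of David, Li and Mayboroda [10]; see also [1, 15]. Rellich–Pohozaev identities are the main tool in [19] and [8]. Exponential asymptotic formulas with quadratic errors, at a single point and for local equations, are due to Kozlov and Maz'ya [23]. The example in Theorem 1.5(ii) follows the tradition of lacunary constructions in the local theory; cf. [14].

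Section 2 contains preliminaries. Section 3 estimates the oscillation of $f$, and Section 4 proves the conservation law. The main results are proved in Sections 5 and 6.

**Notations.** Constants $c,C$ and small exponents $\theta$ may change from line to line. They depend only on $d,\alpha,A_0,\Lambda$ and on fixed auxiliary functions and parameters. We write $[v]_U^2=\iint_{U\times U}(\Delta v)^2|x-y|^{-d-\alpha}\,dx\,dy$ and $[v]=[v]_{\mathbb R^d}$.

## 2. Preliminary results

Unless stated otherwise, Sections 2–4 use the *flat coordinates* $(\tilde x,t)$. The change of variables is bi-Lipschitz and preserves volume. So $D_\Gamma$ becomes $\mathbb H=\{t>0\}$, and still $J\asymp|x-y|^{-d-\alpha}$. Put
$$\phi=t_+^s,\qquad\psi=\partial_t\phi=st^{s-1}\mathbf 1_{\{t>0\}}.$$
For $\nu\in\mathfrak N$ and a Lipschitz function $A$ on $\mathbb R^n$, let $K_\nu(w)=\nu(w)|w|^{-d-\alpha}$ and
$$J_{\nu,A}(x,y)=K_\nu\big(\tilde x-\tilde y,\ t-t'+A(\tilde x)-A(\tilde y)\big).$$
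Then $J_{\nu,\Gamma}$ is the kernel of a stable operator, written in flat coordinates.

### 2.1. Preliminary results for $\mathcal L$

Let
$$T_{z,r}(w)=r^\alpha\int|w(y)|(r+|y-z|)^{-d-\alpha}dy.$$
For $z\in\partial\mathbb H$, let $\mathcal H(z,r)$ be the set of $w\in H^s_{\rm loc}(B(z,r))$ with $T_{z,r}(w)<\infty$ that vanish on $B(z,r)\setminus\mathbb H$ and solve $\mathcal Lw=0$ in $B(z,r)\cap\mathbb H$.

**Proposition 2.1.** *(i) Every $w\in\mathcal H(z,r)$ is continuous in $B(z,r)$, and*
$$\sup_{B(z,r/2)}|w|+r^{s-d/2}[w]_{B(z,r/2)}\le CT_{z,r}(w).$$

*(ii) If $w\ge0$ on $\mathbb R^d$ is harmonic in $B(x,r)$, then $w\asymp T_{x,r}(w)$ on $B(x,r/2)$. Its $C^\theta$ seminorm there is at most $Cr^{-\theta}T_{x,r}(w)$.*

*(iii) If $w_1,w_2\in\mathcal H(z,r)$ are nonnegative and nonzero, then $w_1/w_2\asymp T_{z,r}(w_1)/T_{z,r}(w_2)$ on $B(z,r/2)\cap\mathbb H$.*

Part (i) consists of the Caccioppoli inequality and local boundedness [12] for the subsolutions $w_\pm$, with the usual interpolation from $L^2$ to $L^1$, and of boundary continuity [21]. Part (ii) is the Harnack inequality with its tail estimate, and the Hölder estimate [4, 11]. Part (iii) follows from (ii) and the boundary Harnack principle of Cao and Chen [2, Corollary 1.7].

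**Lemma 2.2.** *There is a nonzero $u\ge0$ that belongs to $\mathcal H(z,r)$ for all $z\in\partial\mathbb H$ and $r>0$. For some $\theta_0\in(0,s]$,*
$$T_{z,R}(u)\le C(R/r)^{\alpha-\theta_0}T_{z,r}(u),\qquad0<r\le R.\tag{2.1}$$

*Proof.* Let $0\le w\in\mathcal H(z,R_0)$, and put $\tau(r)=\int_{|y-z|>r}w(y)|y-z|^{-d-\alpha}dy$. For $r\le R_0/4$, Proposition 2.1(ii) at $z+\frac32re_d$ gives
$$r^{-\alpha}T_{z,r}(w)\asymp\tau(r)\asymp\tau(r)-\tau(2r).$$
Hence $\tau(2r)\le2^{-\theta_0}\tau(r)$, which proves (2.1) for $w$ when $R\le R_0/4$.

Now let $w$ be the multiple of $\mathbb P_\cdot(X_{\tau_{\mathbb H\cap B(0,R_0)}}\in\mathbb H)$ with $T_{0,1}(w)=1$, and let $R_0\to\infty$. The tails are uniformly small by the decay of $\tau$. So Proposition 2.1 yields a subsequential limit $u$ with the stated properties. ∎

We fix this function $u$ from now on.

**Lemma 2.3.** *For each $\delta>0$ there is $\sigma_0>0$ with the following property. For every $w\in\mathcal H(z,r)$ there is $c\in\mathbb R$ such that, for all $\sigma\le\sigma_0$,*
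$$\sup_{B(z,\sigma r)\cap\mathbb H}\Big|\frac wu-c\Big|+\frac{T_{z,\sigma r}(w-cu)}{T_{z,\sigma r}(u)}\le\delta\,\frac{T_{z,r}(w)}{T_{z,r}(u)}.$$

*Proof.* We take $r=1$, drop $z$ from the notation, and assume $T_1(w)=T_1(u)$. Let $H_\sigma g$ be harmonic in $\mathbb H\cap B_\sigma$ and equal to $g$ elsewhere. Suppose that $g=0$ on $B_\sigma\setminus\mathbb H$. The Lévy system formula bounds $H_\sigma|g|$ on $B_\sigma$ by $C(\sup_{B_{2\sigma}}|g|+T_\sigma(g))$. By Proposition 2.1(iii),
$$|H_\sigma g|\le Cu\,\frac{\sup_{B_{2\sigma}}|g|+T_\sigma(g)}{T_\sigma(u)}\qquad\text{on }B_{\sigma/2}.\tag{2.2}$$
In particular, $|w|\le Cu$ on $B_{1/8}$. For $|c|\le C$ and $2\sigma\le\rho\le1/8$, this and (2.1) give
$$T_\sigma\big((w-cu)\mathbf 1_{B_\rho^c}\big)\le C(\sigma/\rho)^\alpha T_\rho(u)\le C(\sigma/\rho)^{\theta_0}T_\sigma(u).\tag{2.3}$$

Let $m$ and $M$ be the infimum and supremum of $w/u$ on $B_\rho\cap\mathbb H$. The functions $H_\sigma((w-mu)\mathbf 1_{B_\rho})$ and $H_\sigma((Mu-w)\mathbf 1_{B_\rho})$ are nonnegative. By (2.2) and (2.3), on $B_{\sigma/2}$ they differ from $w-mu$ and $Mu-w$ by at most $C(\sigma/\rho)^{\theta_0}u$. Comparing each of them with $u$ by Proposition 2.1(iii) and adding, we get
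$$\operatorname*{osc}_{B_{\sigma/2}\cap\mathbb H}\frac wu\le(1-c_1)\operatorname*{osc}_{B_\rho\cap\mathbb H}\frac wu+C(\sigma/\rho)^{\theta_0}.$$
By iteration, the oscillation on $B_\rho\cap\mathbb H$ is at most $\delta/4$ for some $\rho=\rho(\delta)$. Take $c=m$ for this $\rho$ and use (2.3) again. ∎

### 2.2. Dyadic cubes and error terms

The letters $I,L,L'$ denote dyadic cubes in $\mathbb R^n$, and $r_I$ is the side length of $I$. Two cubes are *neighbors* if their closures meet and the ratio of their sides is $\frac12$, $1$ or $2$. With a pair $(\xi,r)$ we associate the cube $I\ni\xi$ such that $r_I/2<r\le r_I$. Put
$$U_I=I\times(r_I/2,r_I],\qquad U_I^N=NI\times(r_I/N,Nr_I),$$
$$W_I=\{(x,y):\tilde x\in3I,\ r_I/4<\varrho<4r_I\}.$$

Define $\omega_I$ like $\omega(\xi,r)$, with $W_I$ in place of $W(\xi,r)$, and let $\nu_I$ be a minimizer. Then $\omega_I\le\omega(\xi,r)$ whenever $I$ is associated with $(\xi,r)$.

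Let $A_I$ be the best affine approximation of $\Gamma$ in $L^2(5I)$, and put
$$p_I=\nabla A_I,\qquad\beta_I^2=r_I^{-n-2}\int_{5I}|\Gamma-A_I|^2.$$
A sequence $(q_I)$ is *Carleson* if $\sum_{I\subset L}q_I^2|I|\le C|L|$ whenever $r_L\le1$. By Dorronsoro's theorem [13], $(\beta_I)$ is Carleson.

Set $e_I=\omega_I+\beta_I$, and note that $e_I+|p_I|\le C$. If $I$ and $L$ are neighbors, then $W_I\cap W_L$ contains $B\times B$ for some ball $B$, and $5I\cap5L$ contains a cube of comparable size. Therefore
$$\|\nu_I-\nu_L\|_\infty+|p_I-p_L|+r_I^{-1}\sup_{5I}|A_I-A_L|\le C(e_I+e_L).\tag{2.4}$$

To handle interactions between scales we use almost diagonal matrices, as in [16]. For $\theta\in(0,1)$, put $R(I,L)=r_I+r_L+\mathrm{dist}(I,L)$ and
$$P_\theta(I,L)=\frac{|L|(r_Ir_L)^\theta}{R(I,L)^{n+2\theta}},\qquad(S_\theta q)_I^2=\sum_LP_\theta(I,L)q_L^2.$$
Then $|I|P_\theta(I,L)=|L|P_\theta(L,I)$, and
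$$\sum_{L:\,R(I,L)\ge R}P_\theta(I,L)\le C(r_I/R)^\theta\qquad\text{for }R\ge r_I.\tag{2.5}$$
The values of $S_\theta q$ on neighbors are comparable.

**Convention.** A quantity depending on $I$, or on an associated pair $(\xi,r)$, is $O(\varepsilon^j)$ if it is bounded by $C(S_\theta e)_I^j$ for some $C$ and $\theta$.

**Lemma 2.4.** *Let $\theta\in(0,1)$.*

*(i) If $q_I=O(\varepsilon)$, then $(S_\theta q)_I=O(\varepsilon)$.*

*(ii) Let $c_I$ be elements of a normed space with $\|c_I-c_L\|=O(\varepsilon)$ for all neighbors $L$ of $I$. Then $\sum_LP_\theta(I,L)\|c_I-c_L\|^2=O(\varepsilon^2)$.*

*(iii) If $e$ is Carleson, so is $S_\theta e$. In general, $\sum_{I\ni\xi,\,r_I\le1}(S_\theta e)_I^2<\infty$ for a.e. $\xi$ such that $\sum_{I\ni\xi,\,r_I\le1}e_I^2<\infty$.*

*Proof.* (i) Since $P_\theta$ decreases in $\theta$, it suffices to show that
$$\sum_LP_\theta(I,L)P_\theta(L,L')\le CP_{\theta/2}(I,L').$$
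One of $R(I,L)$ and $R(L,L')$ is at least $cR(I,L')$. In the second case $P_\theta(L,L')\le C(r_L/r_I)^{\theta/2}P_{\theta/2}(I,L')$, and we sum over $L$ using (2.5). The first case is symmetric.

(ii) Join $I$ to $L$ through their ancestors of side less than $2R(I,L)$. This is a chain of neighbors. Its length $m$ satisfies $m\le C\log(R(I,L)^2/(r_Ir_L))$, so $mP_\theta(I,L)\le CP_{\theta/2}(I,L)$.

For fixed $L'$, the sum of $P_{\theta/2}(I,L)$ over those $L$ whose chain contains $L'$ is at most $CP_{\theta/2}(I,L')$. For $L'\supset I$ this is (2.5). For $L'\supset L$ it follows from $R(I,L)\asymp R(I,L')$. Now apply the Cauchy–Schwarz inequality along the chain, and then (i).

(iii) Fix $I_0$ with $r_{I_0}\le1$, and consider $\sum_{I\subset I_0}|I|\sum_LP_\theta(I,L)e_L^2$. By (2.5) and the boundedness of $e$, the cubes $L$ with $L\not\subset3I_0$ or $r_L>r_{I_0}$ contribute at most $C|I_0|$. Every other $L$ contributes at most $Ce_L^2|L|$. This proves the first claim.

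For the second claim, let $r_{I_0}=1$. Call $I$ *good* if $\sum_{L\supseteq I,\,r_L\le1}e_L^2\le N$, and restrict the double sum to good $I$. The good $L\subset3I_0$ contribute at most $CN$. Every other $L\subset3I_0$ with $r_L\le1$ lies in a maximal bad cube $L'$, and $L'$ contains no good cube. By (2.5), the cubes $L\subset L'$ contribute at most
$$C\sum_{L\subset L'}|L|\Big(\frac{r_L}{r_L+\mathrm{dist}(L,\partial L')}\Big)^\theta\le C|L'|.$$
Thus $\sum_{I\ni\xi,\,r_I\le1}(S_\theta e)_I^2$ is integrable over the set of $\xi\in I_0$ that lie only in good cubes. Let $N\to\infty$. ∎

All estimates with $O(\varepsilon)$ are invariant under dyadic dilations. When proving them we say that $I$ is *normalized* if $r_I=1$ and $0\in\overline I$. For such $I$, we record two consequences of Lemma 2.4.

First, the sets $W_L^0=\{\tilde x\in L,\ r_L\le\varrho<2r_L\}\subset W_L$ partition $\{\varrho>0\}$. Hence, for $\Omega\ge0$,
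$$\iint_{W_L^0}\frac{\Omega\,dx\,dy}{|x-y|^{d+\alpha}}\le CP_s(I,L)\ \text{ for all }L\quad\Longrightarrow\quad\iint\Omega\,|J-J_{\nu_I,\Gamma}|=O(\varepsilon).\tag{2.6}$$

Second, the finite measure $d\mu_\theta=t^{\theta-1}(1+|x|)^{-n-2\theta}dx$ on $\mathbb H$ satisfies $\mu_\theta(U_L)\asymp P_\theta(I,L)$. Suppose that $(c_L)$ is as in Lemma 2.4(ii), and that the mean of $|g-c_L|^2$ over $U_L$ is $O(\varepsilon^2)$ as a function of $L$. Then
$$\int|g-c_I|^2d\mu_\theta=O(\varepsilon^2).\tag{2.7}$$

**Lemma 2.5.** *Let $I$ be normalized and $\gamma=\Gamma-A_I$. For all $\theta>0$ and $N\ge1$,*
$$\int\frac{\gamma(\tilde y)^2\,d\tilde y}{(1+|\tilde y|)^{n+2+\theta}}+\int_{NI}\int\frac{|\gamma(\tilde x+z)-\gamma(\tilde x)|^2}{|z|^{n+2}}\big(|z|\wedge|z|^{-1}\big)^\theta dz\,d\tilde x=O(\varepsilon^2).$$

*Proof.* Let $L\supseteq I$. By (2.4), the quadratic mean of $\gamma$ on $5L$ is at most $Cr_L\sum_{I\subseteq L'\subseteq L}e_{L'}$. This bounds the first integral, and the part $|z|\ge1$ of the second.

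For $r_L<1$, the region $\tilde x\in L$, $r_L\le|z|<2r_L$ contributes at most $C|L|r_L^\theta(\beta_L^2+|p_L-p_I|^2)$. Now use Lemma 2.4(ii). ∎

The next lemma is a standard consequence of almost orthogonality.

**Lemma 2.6.** *For $r_I\le1$, let $g_I$ be supported in $3I$, with $\int g_I=0$ and $|g_I|+r_I|\nabla g_I|\le q_I$. Put $\Sigma_k=\sum_{2^{-k}\le r_I\le1}g_I$.*

*(i) If $q$ is Carleson, then $\Sigma_k$ converges a.e. Moreover, if $r_{I_0}=2^{-k_0}\le1$, then*
$$\int_{I_0}\exp\Big(c\sup_{k\ge k_0}|\Sigma_k-\Sigma_{k_0}|\Big)\le C|I_0|.$$

*(ii) If $q=CS_\theta e$, then $\Sigma_k(\xi)$ converges for a.e. $\xi$ such that $\sum_{I\ni\xi,\,r_I\le1}q_I^2<\infty$.*

*Proof.* (i) Let $G_k=\Sigma_k-\Sigma_{k-1}$, and let $\mathbb D_j$ be the dyadic martingale differences. For $r_L\ge2^{-j}$,
$$\int_L|\mathbb D_jG_k|^2\le C2^{-|j-k|}\sum_{r_I=2^{-k}}q_I^2\,|3I\cap L|.$$
For $j\ge k$, this follows from the gradient bound. For $j<k$, it follows from the Cauchy–Schwarz inequality, because $g_I$ contributes to the mean over a cube only if $3I$ meets the boundary of that cube.

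Hence, for each $m\in\mathbb Z$, the martingale $\sum_{k>k_0}\mathbb D_{k+m}G_k$ has dyadic BMO norm at most $C2^{-|m|/4}$. Its terms with $k+m<k_0$ also add up, in absolute value, to at most $C2^{-|m|/4}$. Apply the martingale convergence theorem and the John–Nirenberg inequality for the maximal function, and sum over $m$.

(ii) Discard those $g_I$ for which $\sum_{L\supseteq I,\,r_L\le1}q_L^2>N$, and apply (i). At a given $\xi$ as in the statement, nothing is discarded for large $N$, because $q$ is comparable on neighbors. ∎

## 3. Oscillation of $\log(u/\phi)$

We first show that $\phi$ and $\psi$ are almost harmonic. The function $\psi$ needs some care, since $\nu_I$ has no regularity.

**Lemma 3.1.** *Let $I$ be normalized, and let $v\in H^s$ be supported in $U_I^N$. Then*
$$|\mathcal E(\phi,v)|+|\mathcal E(\psi,v)|=O(\varepsilon)[v].$$

*Proof.* Let $[v]=1$, so that $\|v\|_2\le C$. Consider $\Omega=(|\Delta\phi|+|\Delta\psi|)|\Delta v|$. The integral over $W_L^0$ in (2.6) vanishes unless $R(I,L)\le Cr_L$, and in that case it is at most $Cr_L^{-s}$. So we may replace $J$ by the stable kernel $K=K_{\nu_I}$.

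We now work in the original coordinates. Let $\gamma=\Gamma-A_I$ and $t_0=x_d-A_I(\tilde x)=t+\gamma$. We may assume that $|\gamma|\le1/(6N)$ on $3NI$. Otherwise Lemma 2.5 and the Lipschitz bound on $\gamma$ give $1=O(\varepsilon)$, and the claim is trivial.

The function $\phi_0=(t_0)_+^s$ is harmonic in $\{t_0>0\}$ for every stable operator; see [7, Section 3]. So is $\psi_0=\partial_d\phi_0$. It therefore suffices to consider $\phi-\phi_0$ and $\psi-\psi_0$.

Let $\Theta$ be a Lipschitz function that vanishes on $U_I^{2N}$ and equals $1$ outside $U_I^{3N}$. Each of $(1-\Theta)(\phi-\phi_0)$ and $(1-\Theta)(\psi-\psi_0)$ equals $\gamma$ times a compactly supported Lipschitz function. By Lemma 2.5, their $H^s$ norms are $O(\varepsilon)$. It remains to prove that, uniformly in $x\in U_I^N$,
$$\int\Theta\,(\phi-\phi_0)\,K(y-x)\,dy=O(\varepsilon),\qquad\int\Theta\,(\psi-\psi_0)\,K(y-x)\,dy=O(\varepsilon).\tag{3.1}$$
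On the support of $\Theta$ we have $K(y-x)\le C(1+|y|)^{-d-\alpha}$. Integrating first in $y_d$, we get
$$\int\frac{|\phi-\phi_0|+\psi|\gamma|}{(1+|y|)^{d+\alpha}}\,dy\le C\int\frac{|\gamma(\tilde y)|\,d\tilde y}{(1+|\tilde y|)^{d+s}}=O(\varepsilon).\tag{3.2}$$
This proves the first part of (3.1).

For the second part we integrate by parts along rays from $x$. Let $\Gamma_\tau=\chi_{0,\tau}*\Gamma$ and $c=1/(2+2\Lambda)$. Define $\rho(y)=y_d-\Gamma_{ct(y)}(\tilde y)$ on $D_\Gamma$, and $\rho=0$ elsewhere. Then $\rho$ is Lipschitz, and $t/2\le\rho\le2t$ on $D_\Gamma$. Since $\chi$ reproduces affine functions, the quadratic mean of $|\rho/t-1|+|\nabla\rho-(-p_L,1)|$ on $U_L$ is at most $C\beta_L$. By (2.7),
$$\int\big(|\rho/t-1|+|\nabla\rho-\nabla t_0|\big)\,d\mu_s=O(\varepsilon).\tag{3.3}$$

Polar coordinates give
$$\int K(y-x)\,(y-x)\cdot\nabla(\Theta\rho^s)\,dy=\alpha\int K(y-x)\,\Theta\rho^s\,dy.$$
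Write $(y-x)\cdot\nabla\rho(y)=\rho(y)-t_0(x)+\mathsf r(y)$, where
$$\mathsf r=(y-x)\cdot(\nabla\rho-\nabla t_0)+t_0-\rho.$$
Then
$$t_0(x)\int_{D_\Gamma}K\Theta\,s\rho^{s-1}=\int K\rho^s\big((y-x)\cdot\nabla\Theta-s\Theta\big)+s\int_{D_\Gamma}K\Theta\,\rho^{s-1}\mathsf r.$$
The same identity holds for $(t_0)_+$ in place of $\rho$, with $\mathsf r=0$. Subtract the two identities, and use (3.2), (3.3) and $t_0(x)\ge1/(2N)$. This gives
$$\int K\Theta\big(s\rho^{s-1}\mathbf 1_{D_\Gamma}-\psi_0\big)=O(\varepsilon).$$
Finally, $|s\rho^{s-1}-\psi|\le C\psi|\rho/t-1|$ on $D_\Gamma$. So (3.3) completes the proof of (3.1). ∎

Next we compare an approximate solution with $u$. Let $z_I$ be the center of $I\times\{0\}$, and put $B_I=B(z_I,2\sqrt d\,r_I)$, $T_I=T_{z_I,r_I}$ and
$$\|g\|_{I,N}^2=r_I^{-d}\int_{U_I^N}g^2+r_I^{\alpha-d}[g]^2_{U_I^N}.$$

**Lemma 3.2.** *Let $\Phi\in H^s_{\rm loc}(\mathbb R^d)$ be positive in $\mathbb H$ and zero elsewhere. Assume that $t|\nabla\log\Phi|\le C$, and that $\Phi\asymp T_I(\Phi)$ on $U_I$ for all $I$. Suppose that*
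$$|\mathcal E(\Phi,v)|\le\lambda_I\,T_I(\Phi)\,r_I^{d/2-s}[v]\qquad\text{for all }I\text{ and all }v\in C_c^\infty(\mathbb H\cap B_I).$$
*Then, for some $\theta>0$ and every $N$,*
$$\inf_{c\in\mathbb R}\|\log(u/\Phi)-c\|_{I,N}\le C_N\lambda_I^*,\qquad\lambda_I^*:=\sum_{L\supseteq I}(r_I/r_L)^\theta\lambda_L .$$

*Proof.* Let $E_I=\min_cT_I(\Phi-cu)/T_I(\Phi)\le1$. Let $\Phi_L$ be harmonic in $\mathbb H\cap B_L$ and equal to $\Phi$ elsewhere. Then $\Phi_L\ge0$. Testing with $v_L=\Phi-\Phi_L$ and using the Poincaré inequality, we get
$$r_L^{-d/2}\|v_L\|_2+r_L^{s-d/2}[v_L]\le C\lambda_LT_L(\Phi).\tag{3.4}$$

Let $L$ be the $m$-th ancestor of $I$. By (3.4), $T_I(v_L)\le C_m\lambda_LT_I(\Phi)$. Suppose first that $\lambda_L$ is smaller than a constant depending on $m$. Then $T_I(\Phi_L)\asymp T_I(\Phi)$ and $T_L(\Phi_L)\asymp T_L(\Phi)$. So Proposition 2.1(ii)–(iii) gives
$$T_I(u)/T_L(u)\asymp T_I(\Phi)/T_L(\Phi),$$
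with constants independent of $m$. Apply Lemma 2.3 in $B(z_I,r_L)$ to $\Phi_L-cu$, where $c$ is optimal for $E_L$. For a fixed large $m$, this yields
$$E_I\le\tfrac12E_L+C_m\lambda_L .$$
After enlarging $C_m$, this also holds when $\lambda_L$ is not small, since $E_I\le1$. Iterating, we get $E_I\le C\lambda_I^*$ with $\theta=1/m$.

Now choose an ancestor $L$ of $I$ with $r_L\le C_Nr_I$ and $U_I^N\subset\frac12B_L$. Let $c$ be optimal for $E_L$. By (3.4), and by Proposition 2.1(i) for $\Phi_L-cu$,
$$\|1-cu/\Phi\|_{I,N}\le C_N\lambda_I^*.$$
If the right side is small, then $c>0$, and $cu/\Phi\asymp1$ on $U_I^N$ by the Harnack inequality. The claim follows by taking logarithms. Otherwise it follows from the bound $\inf_c\|\log(u/\Phi)-c\|_{I,N}\le C_N$, which is a consequence of Proposition 2.1. ∎

Put $f=\log(u/\phi)$ on $\mathbb H$. Fix a probability density $\varsigma\in C_c^\infty(\mathbb H)$, and let
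$$F(\xi,r)=\int f(\xi+r\tilde x,rt)\,\varsigma(\tilde x,t)\,d\tilde x\,dt.$$

**Proposition 3.3.** *For all $N$ and $j\ge1$, the quantities $\|f-F(\xi,r)\|_{I,N}$, $r\partial_rF$ and $r^j\nabla_\xi^jF$ are $O(\varepsilon)$. If $I$ is normalized, then for every $\theta\in(0,1)$,*
$$\int|f-F(\xi,r)|^2d\mu_\theta=O(\varepsilon^2).\tag{3.5}$$

*Proof.* Split $v\in C_c^\infty(\mathbb H\cap B_I)$ as $\sum_Lv_L$ by a Whitney partition of unity subordinate to the boxes $U_L^4$. Since $v$ vanishes outside $\mathbb H$,
$$\sum_L[v_L]^2\le C[v]^2+C\int_{\mathbb H}v^2t^{-\alpha}\le C[v]^2.$$
By Lemma 3.1 and scaling, Lemma 3.2 applies to $\Phi=\phi$ with
$$\lambda_I^2=C\sum_{R(I,L)\le Cr_I}(r_L/r_I)^d(S_\theta e)_L^2.$$
Lemma 2.4(i) gives $\lambda_I^*=O(\varepsilon)$. This proves the first assertions, and (3.5) follows from (2.7). ∎

## 4. An approximate conservation law

For $k\in C_c^\infty(B(0,1))$, put $k_{\xi,r}=r^{-n}k((\cdot-\xi)/r)$ and
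$$\zeta(x,y)=\tfrac12\big(k_{\xi,r}(\tilde x)+k_{\xi,r}(\tilde y)\big)\vartheta(t/r)\vartheta(t'/r),\qquad\eta(x)=\zeta(x,x).$$
We introduce two fluxes, which are functions of $(\xi,r)$:
$$\mathcal N[g;k]=\frac12\iint\big((\phi g)(x)\psi(y)-(\phi g)(y)\psi(x)\big)\,\Delta\eta\;J\,dx\,dy,$$
$$\mathcal R[k]=\iint\Big(\tfrac12\Delta\phi\,\Delta(\eta\psi)-\tfrac14\partial\big[\zeta(\Delta\phi)^2\big]\Big)J\,dx\,dy .$$
The first comes from Green's formula and the second from the Rellich identity. The proof below shows that both converge absolutely when $g=1$ or $g=f$. The same bounds justify differentiating them in $(\xi,r)$ under the integral sign. Let
$$\kappa_I=\frac12\int_{\mathbb S^{d-1}}|w_d-p_I\cdot\tilde w|^\alpha\,\nu_I(w)\,dw.$$

**Lemma 4.1.** *We have $\kappa=\kappa_I+O(\varepsilon)$. The derivatives $r\partial_r\kappa$ and $r^j\nabla_\xi^j\kappa$, $j\ge1$, are $O(\varepsilon)$. Moreover,*
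$$\mathcal N[1;k]=-c_\alpha\kappa_I\int k+O(\varepsilon),\qquad\mathcal R[k]=-\frac{c_\alpha}2\kappa_I\int k+O(\varepsilon),$$
$$\mathcal N[f-F(\xi,r);k]=O(\varepsilon).$$

*Proof.* Let $I$ be normalized.

**Step 1: a common majorant.** Let $B=\{|\tilde x-\xi|\le1,\ |t|\le2\}$, and put
$$\mathsf w=|tt'|^{s-1}(1\wedge|x-y|)\,\mathbf 1_{\{x\in B\text{ or }y\in B\}},\qquad\Omega=\mathsf w\,|x-y|.$$
Let $Y$ be the symmetrized factor multiplying $J$ in one of $\mathcal N[1;k]$, $\mathcal R[k]$, $\kappa$, or a derivative of $\kappa$. We claim that
$$|Y|\le C\mathsf w\,|t-t'|,\qquad\text{and}\qquad|\partial_{t'}Y|\le C\mathsf w\ \text{ if }|t'|\ge|t|/2.\tag{4.1}$$
For $\mathcal N[1;k]$, we have $Y=\frac s2(tt')^{s-1}(t-t')\Delta\eta\,\mathbf 1_{\{t,t'>0\}}$. For $\mathcal R[k]$,
$$Y=\tfrac12\Delta\phi\,\big[(\eta(x)-\zeta)\psi(x)-(\eta(y)-\zeta)\psi(y)\big]-\tfrac14(\Delta\phi)^2\,\partial\zeta .$$
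For $\kappa$ and its derivatives, $Y$ has the same form as the last term. So (4.1) follows from
$$|\Delta\phi|\le C|t-t'|(|t|\vee|t'|)^{s-1},\qquad|\eta(x)-\zeta|+|\eta(y)-\zeta|\le C(1\wedge|x-y|).$$
When $\partial_{t'}$ falls on a cutoff, we also use that $|t'|\le2$, so that $|t-t'|\le C(1\wedge|x-y|)$.

Consider the measure $\Omega|x-y|^{-d-\alpha}dx\,dy$. It charges $W_L^0$ only if $R(I,L)\le C(1+r_L)$. By scaling, the mass is then at most $C(r_L^d\wedge r_L^{-s})$. So (2.6) gives
$$\iint Y\,(J-J_{\nu_I,\Gamma})=O(\varepsilon).$$

**Step 2: replacing $\Gamma$ by $A_I$.** Choose $\pi(t,t')$ smooth away from the origin and homogeneous of degree $0$, such that $\pi(t,t')+\pi(t',t)=1$ and $\pi=0$ for $|t'|\le|t|/2$. By symmetry, we may replace $Y$ by $2\pi Y$. By (4.1), $|\partial_{t'}(\pi Y)|\le C\mathsf w$.

Let $\gamma=\Gamma-A_I$ and $z=\tilde y-\tilde x$. For fixed $x$ and $\tilde y$, the kernels $J_{\nu_I,\Gamma}$ and $J_{\nu_I,A_I}$ differ by a translation in $t'$ of size $|\gamma(\tilde y)-\gamma(\tilde x)|\le C|z|$. All intermediate translates are comparable to $|x-y|^{-d-\alpha}$. Moving the translation onto $\pi Y$, we obtain
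$$\begin{aligned}\Big|\iint Y(J_{\nu_I,\Gamma}-J_{\nu_I,A_I})\Big|&\le C\iint\frac{|\gamma(\tilde y)-\gamma(\tilde x)|\,\mathsf w}{|x-y|^{d+\alpha}}\,dx\,dy\\&\le C\int_{B(\xi,1)}\int\frac{|\gamma(\tilde x+z)-\gamma(\tilde x)|}{|z|^{n+1}}\big(|z|^{1-s}\wedge|z|^{-s}\big)\,dz\,d\tilde x.\end{aligned}$$
This is $O(\varepsilon)$ by Lemma 2.5 and the Cauchy–Schwarz inequality.

**Step 3: the model values.** By homogeneity and polar coordinates,
$$\int K_{\nu_I}(z,\tau+p_I\cdot z)\,dz=\kappa_I|\tau|^{-1-\alpha}.$$
We integrate $YJ_{\nu_I,A_I}$ first in $\tilde x$ with $z$ fixed, and then in $z$. This leaves a one-dimensional integral with kernel $\kappa_I|t-t'|^{-1-\alpha}$. For $\kappa$ its value is $\kappa_I$, whatever $(\xi,r)$ is. So for the derivatives of $\kappa$ its value is $0$.

For the two fluxes we obtain the factor $\kappa_I\int k$, and by scaling we may take $\eta=\vartheta^2$. For $\mathcal N[1;k]$, the substitution $t'=\sigma t$ and Frullani's formula give
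$$s\int_0^1\frac{\sigma^{s-1}}{(1-\sigma)^\alpha}\int_0^\infty\big(\eta(t)-\eta(\sigma t)\big)\frac{dt}t\,d\sigma=-c_\alpha .$$

For $\mathcal R[k]$, restrict the integral to $|t-t'|>\delta$. The term $\partial[\zeta(\Delta\phi)^2]$ then integrates to zero. Put
$$G(\sigma)=\big((1+\sigma)^s+(1-\sigma)_+^s-2\big)\sigma^{-1-2s}.$$
The harmonicity of $t_+^s$ says that $\int_0^\infty G=0$. The remaining term is
$$-s\int_0^\infty\eta(t)\int_{\delta/t}^\infty G(\sigma)\,d\sigma\,\frac{dt}t\ \longrightarrow\ -s\int_0^\infty G(\sigma)\log\sigma\,d\sigma\qquad(\delta\to0).$$
Differentiating the identity $\int_0^\infty G=0$ with respect to $s$, we get
$$2\int_0^\infty G(\sigma)\log\sigma\,d\sigma=p.v.\int_0^\infty\frac{t^s\log t}{|t-1|^{1+2s}}\,dt=\frac{c_\alpha}s.$$
The last step uses the substitution $t\mapsto1/t$ on $(1,\infty)$. Hence the limit is $-c_\alpha/2$.

**Step 4: the last estimate.** Let $g=f-F(\xi,r)$. The factor multiplying $J$ in $\mathcal N[g;k]$ is $\frac s2(tt')^{s-1}(tg(x)-t'g(y))\Delta\eta$ on $\mathbb H\times\mathbb H$, and zero elsewhere. It is bounded by
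$$C\Omega\,(|g(x)|+|g(y)|)+Ct^{2s-1}|\Delta g|\,|x-y|\,\mathbf 1_{\{|x-y|<t/2,\ |x|\le C\}}.$$
The marginal of $\Omega|x-y|^{-d-\alpha}dx\,dy$ on $\mathbb H$ is at most $C\mu_s$. So the first term contributes $O(\varepsilon)$ by (3.5). By the Cauchy–Schwarz inequality, the second term contributes at most
$$C\sum_{R(I,L)\le C}r_L^d\,\inf_c\|f-c\|_{L,4}=O(\varepsilon).\qquad∎$$

The following identity is the core of the paper.

**Proposition 4.2.** *There are a function $H(\xi,r)$ and a vector field $\mathbf V(\xi,r)$ such that*
$$|H|+|\mathbf V|+r|\nabla_\xi\mathbf V|+r^2|\nabla_\xi^2\mathbf V|=O(\varepsilon)$$
*and*
$$r\partial_r\Big(F+\tfrac12\log\kappa-H\Big)+b=r\,\mathrm{div}_\xi\mathbf V+O(\varepsilon^2).\tag{4.2}$$

*Proof.* Let $\mathcal M[k]=\mathcal N[f-F(\xi,r);k]+\mathcal R[k]$, and let $\chi^i(z)=z_i\chi(z)$. Since $\chi$ is even, $\int\chi^i=0$. Define
$$H=\frac12+\frac{\mathcal M[\chi]}{c_\alpha\kappa},\qquad V_i=-\frac{\mathcal M[\chi^i]}{c_\alpha\kappa}.$$
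We have
$$r\partial_{\xi_j}\mathcal N[1;k]=-\mathcal N[1;\partial_jk],\qquad r\partial_{\xi_j}\mathcal M[k]=-\mathcal M[\partial_jk]-r\partial_{\xi_j}F\,\mathcal N[1;k].$$
So the bounds on $H$ and $\mathbf V$ follow from Lemma 4.1 and Proposition 3.3.

Since $r\partial_r\chi_{\xi,r}=r\sum_i\partial_{\xi_i}\chi^i_{\xi,r}$,
$$r\partial_r\mathcal M[\chi]=-r\partial_rF\,\mathcal N[1;\chi]+\sum_i\Big(r\partial_{\xi_i}\mathcal M[\chi^i]+r\partial_{\xi_i}F\,\mathcal N[1;\chi^i]\Big)+\mathcal I.\tag{4.3}$$
Here $\mathcal I$ collects the terms in which the derivative falls on $\vartheta$. We claim that
$$\mathcal I=c_\alpha\kappa\,b+O(\varepsilon^2).\tag{4.4}$$

Let $I$ be normalized and $g=f-F(\xi,r)$. Put $\dot\eta=\chi_{\xi,r}(\tilde x)\,r\partial_r[\vartheta(t/r)^2]$, which is supported in $\{r\le|t|\le2r\}$. For any function $w$,
$$\big(w(x)\psi(y)-w(y)\psi(x)\big)\Delta\dot\eta=\Delta w\,\Delta(\dot\eta\psi)-\Delta\psi\,\Delta(\dot\eta w).$$
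Using this with $w=\phi g$, together with (1.1), we find
$$\mathcal I=\mathcal E(\phi+\phi g,\dot\eta\psi)-\mathcal E(\psi,\dot\eta\phi g)+c_\alpha\kappa\,b.$$
The second term is $O(\varepsilon^2)$ by Lemma 3.1 and Proposition 3.3.

The function $\phi e^g=e^{-F(\xi,r)}u$ is harmonic in $\mathbb H$. So the first term equals $-\mathcal E(w,\dot\eta\psi)$, where now $w=\phi(e^g-1-g)$. Fix $N$ such that $\dot\eta\psi$ is supported in $U_I^{N/2}$. On $U_I^N$ the function $g$ is bounded, so
$$|\Delta w|\le C(|g(x)|+|g(y)|)|\Delta g|+Cg(x)^2|x-y|.$$
Since $\dot\eta\psi$ is Lipschitz, the pairs in $U_I^N\times U_I^N$ contribute at most $C\|g\|_{I,N}^2$.

By (2.1) and Proposition 2.1,
$$0\le w\le(\phi+\phi e^g)g^2\le C(1+|y|)^{\alpha-\theta_0}g^2.$$
So the other pairs contribute at most
$$C\int_{\mathbb H}g^2(1+|y|)^{-d-\theta_0}dy\le C\int g^2d\mu_{\theta_0}.$$
Both contributions are $O(\varepsilon^2)$ by Proposition 3.3. This proves (4.4).

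By (4.4) and Lemma 4.1, the right side of (4.3) equals
$$c_\alpha\kappa\,\big(r\partial_rF+b-r\,\mathrm{div}_\xi\mathbf V\big)+O(\varepsilon^2).$$
Since $\mathcal M[\chi]=c_\alpha\kappa(H-\frac12)$, the left side equals $c_\alpha\kappa\,r\partial_r(H-\frac12\log\kappa)+O(\varepsilon^2)$. Dividing by $c_\alpha\kappa$ gives (4.2). ∎

## 5. Proofs of Theorem 1.2, Corollary 1.3 and Theorem 1.4

*Proof of Theorem 1.2.* Choose $\theta$ so small that all the error terms above are bounded in terms of $\varepsilon_I:=(S_\theta e)_I$. For each generation of cubes, let $\{\pi_I\}$ be a smooth partition of unity, with $\pi_I$ supported in $3I$ and $|\nabla^j\pi_I|\le Cr_I^{-j}$. Put
$$g_I=\int_{r_I/2}^{r_I}\mathrm{div}_\xi\big(\pi_I\mathbf V(\cdot,\tau)\big)\,d\tau.$$
These functions satisfy the assumptions of Lemma 2.6 with $q_I=C\varepsilon_I$. Let
$$\mathcal F(\xi,r)=\log\frac{r^se^{F(\xi,r)}}{\Psi(\xi,r)}=F+\tfrac12\log\kappa-\int_r^1b\,\frac{d\tau}\tau.$$
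Integrating (4.2), we obtain for $2^{-k-1}<r\le2^{-k}\le1$,
$$\mathcal F(\xi,r)=\mathcal F(\xi,1)-H(\xi,1)-\Sigma_k(\xi)+\int_r^1O(\varepsilon^2)\frac{d\tau}\tau+O(\varepsilon).\tag{5.1}$$

(i) Since $(\beta_I)$ is Carleson, Lemma 2.4(iii) shows that $\sum_{I\ni\xi,\,r_I\le1}\varepsilon_I^2<\infty$ for a.e. $\xi$ such that
$$\sum_{I\ni\xi,\,r_I\le1}\omega_I^2<\infty.\tag{5.2}$$
Condition (5.2) holds on $\mathcal G$. By (5.1) and Lemma 2.6(ii), $\mathcal F(\xi,r)$ has a finite limit as $r\to0$ for a.e. $\xi$ satisfying (5.2).

Fix such a $\xi$ at which $\Gamma$ is differentiable. Let $x\to Q_\xi$ nontangentially, and put $r=\delta_D(x)$. Then $t/r\to(1+|\nabla\Gamma(\xi)|^2)^{1/2}$. Proposition 3.3 and the Hölder estimate give $f(x)-F(\xi,r)\to0$. So $u(x)/\Psi(\xi,r)$ has a positive finite limit. By Lemma 2.3 and Proposition 2.1(iii), $h/u$ also has a positive finite limit at $Q_\xi$.

(ii) Now $e$ is Carleson, and hence so is $(\varepsilon_I)$. By the John–Nirenberg inequality, $\sum_{I\subset I_0}\varepsilon_I^2\mathbf 1_I$ is exponentially integrable on $I_0$, uniformly for $r_{I_0}\le1$. By Proposition 2.1,
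$$\Big|\log\frac{q(\xi,r)}{q(\xi,R)}-\big(\mathcal F(\xi,r)-\mathcal F(\xi,R)\big)\Big|\le C.$$
Cover $B(\xi_0,R)$ by boundedly many cubes $I_0$ with $r_{I_0}\asymp R$. The claim follows from (5.1) and Lemma 2.6(i). ∎

*Proof of Corollary 1.3.* The first assertion follows from Theorem 1.2, since $\kappa\asymp1$.

Under (1.2), integrating $\partial Z_r$ along the direction $(e_d,e_d)$ gives $b=0$. The same computation allows us to subtract any stable kernel from $J$ in the integral defining $b$. In that integral, the pairs with $\varrho\asymp2^jr$ have total weight at most $C2^{-j(1+\alpha)}$. Comparing the optimal $\nu$ at consecutive scales as in (2.4), we get
$$|b(\xi,r)|\le C\sum_{j\ge0}2^{-j}\omega(\xi,2^jr).$$
Hence $\int_0^1|b|\,dr/r<\infty$ in case (a).

It remains to show that $\kappa=\kappa_I+O(\varepsilon)$ converges. We have $p_I\to\nabla\Gamma(\xi)$ at points of differentiability. In case (a), $\nu_I$ converges uniformly, because $\|\nu_I-\nu_L\|_\infty\le\omega_I+\omega_L$ for neighbors.

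In case (b), this inequality holds for all $L\subset I$. Indeed, $W_L$ contains a set $B\times B$, with $B$ a ball, that has a vertical translate inside $W_I$. Since $\omega_I\to0$, the functions $\nu_I$ again converge. ∎

*Proof of Theorem 1.4.* By countable decomposition, we may replace $E$ by a compact subset on which $M$ and $\rho_0$ are fixed. Let
$$\Gamma_\pm=\Gamma\pm(M+\Lambda)\,\mathrm{dist}(\cdot,E),\qquad D_\pm=D_{\Gamma_\pm}.$$
For $\xi\in E$ and a small ball $B$ centered at $Q_\xi$, we have $D_+\cap B\subset D\cap B\subset D_-\cap B$. The functions
$$h_\pm(x)=\mathbb E_x\big[h(X_{\tau_B});\ \tau_{D_\pm}\ge\tau_B\big]$$
belong to $\mathcal H^+_{D_\pm}(Q_\xi)$ and satisfy $h_+\le h\le h_-$.

Let $\xi\in\mathcal G$ be a density point of $E$. Then $\Gamma_\pm-\Gamma=o(r)$ on $B(\xi,Cr)$. For small $r$, the sets $W_I$ formed with $\Gamma_\pm$ therefore lie in $W(\xi,r)$. So (5.2) holds for $\Gamma_\pm$. By the proof of Theorem 1.2(i), $h_\pm(Q_\xi+re_d)\asymp\Psi_\pm(\xi,r)$ for a.e. such $\xi$. It remains to show that
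$$\int_0^1|b-b_\pm|\frac{dr}r<\infty\qquad\text{a.e. on }E.$$

Take $r=1$, and let $Z$ be $Z_1$ or $\partial Z_1$. Let $\mathsf j(\tilde x,\tilde y)=\iint Z(t,t')J\,dx_d\,dy_d$, and define $\mathsf j_\pm$ in the same way with $\Gamma_\pm$. Put $z=\tilde y-\tilde x$ and $v=1\wedge(\mathrm{dist}(\tilde x,E)+\mathrm{dist}(\tilde y,E))$.

Translations of $Z$ are $s$-Hölder continuous in $L^1(\mathbb R^2)$, so
$$|\mathsf j-\mathsf j_\pm|\le Cv^s|z|^{-d-\alpha}.$$
Also $Z=O(|t-t'|^2)$ near the diagonal, so $|\mathsf j|+|\mathsf j_\pm|\le C|z|^{2\theta-n}$ for $|z|\le1$ and some $\theta>0$. A weighted geometric mean of the two bounds gives
$$|\mathsf j-\mathsf j_\pm|\le Cv^{\theta'}\big(|z|^{\theta-n}\wedge|z|^{-d-\alpha}\big)$$
for some $\theta'\in(0,s)$. After scaling,
$$|b-b_\pm|(\xi,r)\le C\int\Big(1\wedge\frac{\mathrm{dist}(\tilde y,E)}r\Big)^{\theta'}\frac{r^{1+\alpha}\,d\tilde y}{(r+|\tilde y-\xi|)^{d+\alpha}}.$$
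Consequently,
$$\int_0^1|b-b_\pm|\frac{dr}r\le C+C\int_{B(\xi,1)}\frac{\mathrm{dist}(\tilde y,E)^{\theta'}}{|\tilde y-\xi|^{n+\theta'}}\,d\tilde y.$$
This is a Marcinkiewicz integral. It is integrable over $\xi\in E$ by Fubini's theorem, and hence finite a.e. ∎

## 6. Proof of Theorem 1.5

In this section $\Gamma=0$ and $t=x_d$.

### 6.1. Proof of part (i)

Let $m(t)=c\,\ell(t_+)$ with $c$ small, and put $a_\pm(x,y)=1\pm(m(t)+m(t'))$. Then $\mathcal G=\mathbb R^n$. Integrating by parts in (1.1), we see that $\pm b\ge0$. Also,
$$\int_r^1Z_\tau\frac{d\tau}\tau=(\Delta\phi)^2\qquad\text{if }0<t<t'\text{ and }2r<t'<1.$$
Hence
$$\pm\int_r^1b\,\frac{d\tau}\tau\ge c\int_{2r}^1\int_0^{t'/2}m'(t)\frac{(\Delta\phi)^2}{|t-t'|^{1+\alpha}}\,dt\,dt'\ge c\int_{2r}^1\ell(t'/2)\frac{dt'}{t'}.$$
The right side tends to infinity as $r\to0$, and Theorem 1.2 gives the result. ∎

### 6.2. Proof of part (ii)

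For a symmetric function $\mathsf a$, we write $\mathcal E_{\mathsf a}$ for the form with coefficient $\mathsf a$.

**Step 1: one scale.** Let $k\in C_c^\infty(\mathbb R\setminus\{0\})$ be even, with $\int k=0$. Put
$$\mathsf a(x,y)=|x-y|^{d+\alpha}\cos\Big(\frac{x_1+y_1}2\Big)\chi(\tilde x-\tilde y)\,k(t-t').$$
Then $\mathcal E_{\mathsf a}(\phi,v)=-c_1\int v\cos x_1\,(k*\phi)(t)\,dx$ with $c_1>0$. Define
$$\mathsf q(t)=\int_0^\infty\sigma^{s-1}e^{-\sigma}(k*\phi)(t+\sigma)\,d\sigma,\qquad\gamma(t)=c_2\int_0^1\sigma^{s-1}e^{-\sigma t}\,\mathsf q((1-\sigma)t)\,d\sigma .$$
Up to a constant, $\phi\gamma$ equals $(1+\partial_t)^{-s}\big[\mathbf 1_{(0,\infty)}(1-\partial_t)^{-s}(k*\phi)\big]$.

On functions of the form $\cos x_1\,w(t)$, the fractional Laplacian acts as $(1-\partial_t)^s(1+\partial_t)^s$. Moreover, the value of $(1-\partial_t)^sw$ at $t$ depends only on $w|_{[t,\infty)}$. So, for a suitable $c_2>0$,
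$$\mathcal E_1(\phi\,\gamma\cos x_1,v)+\mathcal E_{\mathsf a}(\phi,v)=0\qquad\text{for all }v\in C_c^\infty(\mathbb H).\tag{6.1}$$

The moments of $k$ of order $0$ and $1$ vanish. Hence $|\mathsf q|+|\mathsf q'|\le C(1+t)^{s-2}$, and $|\gamma|+|\gamma'|\le C(1+t)^{-2}$ on $[0,\infty)$. Further, $\mathsf q(0)=\int k\,\Xi$, where
$$\Xi(\tau)=\int_0^\infty\sigma^{s-1}e^{-\sigma}(\sigma+\tau)_+^s\,d\sigma.$$
The even part of $\Xi$ is unbounded, and in particular not constant. So we can choose $k$ such that $\gamma(0)=1$.

**Step 2: all scales.** Let $\ell_j=\delta\,\ell(4^{-j})$ with $\delta$ small, so that $\ell_j\to0$ and $\sum\ell_j^2=\infty$. Put
$$a=1+\sum_{j\ge0}\ell_j\,\mathsf a(4^jx,4^jy),\qquad G=\sum_{j\ge0}\ell_j\cos(4^jx_1)\gamma(4^jt),\qquad\Phi=\phi e^G.$$
The $j$-th term of $a$ is supported where $|x-y|\asymp4^{-j}$. So for small $\delta$, the coefficient $a$ takes values in $[1/2,2]$. By the concavity of $\ell$, it has modulus of continuity $\ell$. It also satisfies (1.2).

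We now use the notation $O(\varepsilon)$ with $e_I=\delta\,\ell(r_I)$. Up to constants, $\varepsilon_I=(S_\theta e)_I$ is then a nondecreasing function of $r_I$. We have $a-1=O(\varepsilon)$ on $W_I$, and $t|\nabla G|=O(\varepsilon)$ on $U_I$.

Let $I$ be normalized. Fix $x_I\in U_I$ and put $g=G-G(x_I)$. Then
$$e^{|g|}\le C\big(R(I,L)^2/r_L\big)^{C\delta}\qquad\text{on }U_L.\tag{6.2}$$
Sum the rescaled versions of (6.1), and use $\mathcal E_1(\phi,v)=0$. For $v$ supported in $U_I^4$, this gives
$$e^{-G(x_I)}\mathcal E_a(\Phi,v)=\mathcal E_{a-1}(\phi g,v)+\mathcal E_a\big(\phi(e^g-1-g),v\big)=O(\varepsilon^2)[v].$$
For the last estimate, the pairs in $U_I^8\times U_I^8$ are handled by the bounds on $a-1$ and $\nabla G$. The other pairs are handled by (2.7), (6.2) and the Cauchy–Schwarz inequality, provided that $\delta$ is small.

By (6.2), $\Phi$ satisfies the assumptions of Lemma 3.2. Summing over Whitney boxes as in Proposition 3.3, we may take
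$$\lambda_I^2=C\sum_{R(I,L)\le Cr_I}(r_L/r_I)^{d-C\delta}\varepsilon_L^4\le C\varepsilon_I^4.$$
Then $\lambda_I^*=O(\varepsilon^2)$. So the means of $\log(u/\Phi)$ over neighboring boxes differ by $O(\varepsilon^2)$. In addition,
$$G(\xi,4^{-m})=\sum_{j\le m}\ell_j\cos(4^j\xi_1)+O(1).$$

For large $m$, choose $m'>m$ such that $1\le\sum_{m<j\le m'}\ell_j^2\le2$. The sum of $\varepsilon_I^2$ over the scales between $4^{-m'}$ and $4^{-m}$ is bounded. Therefore $f=\log(u/\phi)$ satisfies
$$\big|f(\xi,4^{-m'})-f(\xi,4^{-m})-Y_m(\xi)\big|\le C,\qquad Y_m:=\sum_{m<j\le m'}\ell_j\cos(4^j\xi_1).\tag{6.3}$$

**Step 3: conclusion.** Suppose that the standard decay holds on a set of positive measure. By (6.3), there are a bounded set $E$ with $|E|>0$ and a constant $C_1$ such that $|Y_m|\le C_1$ on $E$ for all large $m$.

Fix $\lambda>0$ and consider the Riesz product
$$\Pi_m=\prod_{m<j\le m'}\big(1+\lambda\ell_j\cos(4^j\xi_1)\big).$$
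It has mean one and period $2\pi4^{-m}$, and it is bounded in $L^2_{\rm loc}$. Hence $\int_E\Pi_m\to|E|$.

On the other hand, $\log(1+x)\le x-x^2/3$ for $|x|\le1/2$. Also,
$$\sum_{m<j\le m'}\ell_j^2\big(\cos^2(4^j\xi_1)-\tfrac12\big)\to0\qquad\text{in }L^2_{\rm loc}.$$
It follows that $|E|\le|E|\exp(\lambda C_1-\lambda^2/6)$. This is false for large $\lambda$. ∎
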